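\documentclass[12pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\GG{{\mathbb G}}
\newcommand\AAA{{\mathbb A}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\gr{\operatorname{gr}}
\newcommand\adj{\operatorname{adj}}
\newcommand\Res{\operatorname{Res}}
\newcommand\dlog{d\log}
\newcommand\tC{\widetilde C}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf The middle cohomology of graph hypersurfaces\\
associated to generalized zigzag graphs}\\
\vspace{0.8cm}
Claude. Autonomous unpublished manuscript\\
\vspace{0.8cm}
\textbf{Abstract}
\end{center}

\noindent Let $X\subset\PP^{2n-1}$ be the hypersurface of a generalized zigzag graph $GZZ(l_1,\dots,l_t)$. D.~Doryn proved that the part of weight at most $5$ of $H^{2n-2}_{prim}(X)$ is $\QQ(-2)$. We determine the whole mixed Hodge structure. It is the direct sum of the $\QQ(-2-|I|)$, where $I$ runs over the subsets of $\{i: l_i=1\}$ without two consecutive elements. For the zigzag graph with $n$ loops its dimension is the $(n-3)$-rd Fibonacci number. This solves a problem left open by S.~Bloch, H.~Esnault and D.~Kreimer. We also give an explicit basis of the top de Rham cohomology of $\PP^{2n-1}\setminus X$ and prove that this cohomology is a quotient of the graph motive.
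\end{titlepage}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

The Feynman integral of a primitively log divergent graph is a period, and in many cases a multiple zeta value. For a graph with $2n$ edges, the integrand $\eta$ is a form of top degree on the complement of the graph hypersurface $X\subset\PP^{2n-1}$. So the first Hodge structure to understand is $H^{2n-1}(\PP^{2n-1}\setminus X)$ or, dually, the middle cohomology
\[
H^{2n-2}_{prim}(X)\cong H^{2n-1}_c(\PP^{2n-1}\setminus X).
\]

Bloch, Esnault and Kreimer \cite[Sections 11, 12]{BEK} showed that this group is $\QQ(-2)$ for the wheels $WS_n$, and that $\eta$ spans the corresponding de Rham cohomology. In their introduction they name the zigzag graphs $ZZ_n$ as the next case, which they could not treat. Doryn \cite{Do} obtained the same answer for $ZZ_5$. He also introduced the generalized zigzag graphs $GZZ(l_1,\dots,l_t)$, which include both series. His main result \cite[Theorem 2.2.6]{Do} is that $W_5H^{2n-2}_{prim}(X)\cong\QQ(-2)$ for all of them.

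Brown and Doryn \cite{BD} later computed this extreme weight piece for denominator reducible graphs, the zigzags among them, and proved that on the de Rham side it is spanned by $\eta$. Brown and Schnetz \cite{BS} computed the classes of the zigzag hypersurfaces in the Grothendieck ring, which give only alternating sums over all cohomological degrees. As far as we know, the remaining weights of the middle cohomology were not known for any $ZZ_n$ with $n\ge 6$.

We compute all weights, and the extensions between them, for every generalized zigzag graph. The result (Theorem \ref{main}) is an isomorphism of mixed Hodge structures
\[
H^{2n-2}_{prim}(X)\cong\bigoplus_I\QQ(-2-|I|),
\]
where $I$ runs over the subsets of $\{i: l_i=1\}$ that contain no two consecutive integers. Thus the answer is the same as for the wheels exactly when all $l_i\ge2$. This includes the graphs $GZZ(l,2)$, for which the question is left open in \cite[Section 2.3]{Do}. For the zigzags the answer is different as soon as $n\geq 6$:
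\[
H^{2n-2}_{prim}(X_{ZZ_n})\cong\bigoplus_{0\le 2k\le n-4}\QQ(-2-k)^{\oplus\binom{n-4-k}{k}}.
\]
We also write down one differential form $\eta_I$ for each $I$, with $\eta_\emptyset=\eta$. These forms are a basis of the de Rham cohomology compatible with the decomposition (Theorem \ref{deRham}), and they all lift to the graph motive of \cite{BEK} (Corollary \ref{motive}). We do not treat the other cohomological degrees, nor the gluings of \cite[Chapter 3]{Do}.

As in \cite{BEK} and \cite{Do}, we begin by eliminating the corner entry of the matrix of the graph, and we follow de Rham classes by lifting them to cohomology with supports. Instead of eliminating further variables one at a time, we adjoin a kernel vector of the remaining three-diagonal matrix; kernel vectors of graph matrices are also used by Bloch \cite{Bl}. This leads to the cohomology of a variety relative to a fibre of a homogeneous function. We simplify it by a variant of the dimensional reduction of Kontsevich and Soibelman \cite{KS}. What remains is a Gysin complex indexed by independent sets, a relative version of the complex used for cluster varieties by Lam and Speyer \cite{LS}.

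Chapter 1 collects what we need on determinants, graph polynomials and cohomology. Section 2.1 contains the reduction to kernel vectors, and Section 2.2 the first new case, $ZZ_6$. The main theorem is proved in Section 2.3, and the de Rham classes are studied in Section 2.4.

\chapter{Preliminaries}

All varieties are reduced and defined over $\QQ$. Cohomology means Betti cohomology with rational coefficients and its mixed Hodge structure, unless it carries the subscript $DR$.

\section{Determinants}

Let $T$ be the symmetric three-diagonal $k\times k$ matrix with independent entries $B_1,\dots,B_k$ on the diagonal and $-A_1,\dots,-A_{k-1}$ next to it. Put $\delta=\delta_k=\det T$. The recursion $\delta_k=B_k\delta_{k-1}-A_{k-1}^2\delta_{k-2}$ shows by induction that $\delta$ is irreducible. The equation $Tx=0$ reads
\begin{equation}\label{ker}
B_jx_j=A_{j-1}x_{j-1}+A_jx_{j+1},\qquad 1\le j\le k,
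\end{equation}
with $A_0=A_k=0$. Define
\begin{align*}
N_k&=\{T:\ \delta\ne0\}, & \tC_k&=\{(T,x):\ T\in C_k,\ 0\neq x\in\ker T\},\\
C_k&=\{T:\ \dim\ker T=1\}, & R_k&=\{(T,x)\in\tC_k:\ A_1\cdots A_{k-1}\ne0\}.
\end{align*}
We let $N_0$ be a point. On $\tC_k$ there is an invertible function $\lambda$ such that
\begin{equation}\label{adj}
\adj T=\lambda\,xx^t,\qquad\text{in particular}\quad \lambda x_1x_k=A_1\cdots A_{k-1}.
\end{equation}
Since $\partial\delta/\partial B_j=\lambda x_j^2$, the differential $d\delta$ has no zero on $C_k$. Thus $C_k$ is smooth and irreducible of dimension $2k-2$, and $\tC_k$ is a $\GG_m$-bundle over it.

\begin{lemma}\label{blocks}
\textup{1)} The variety $R_k$ is smooth and affine of dimension $2k-1$. On it $x_1x_k\ne0$, and no two consecutive $x_j$ vanish.

\textup{2)} Consider the locus in $\tC_k$ where the first nonzero coordinate of $x$ is $x_a$ and the last one is $x_b$. On it $A_{a-1}=A_b=0$, and the three blocks of $T$ identify it with $N_{a-1}\times R_{b-a+1}\times N_{k-b}$.
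\end{lemma}

\begin{proof}
If all $A_j\ne0$, a solution of (\ref{ker}) is determined by $x_1$, by $x_k$, or by any two consecutive coordinates. So $R_k$ is given by (\ref{ker}) and $x_1A_1\cdots A_{k-1}\ne0$. This proves 1).

In 2), the equations (\ref{ker}) for $j=a-1$ and $j=b+1$ give $A_{a-1}=A_b=0$. The outer blocks are invertible because the kernel is one-dimensional. If $A_j=0$ for some $a\le j<b$, then cutting $x$ after $x_j$ gives two independent kernel vectors, which is impossible. Conversely, every point of the product lies in the locus.
\end{proof}

Let $dT=dA_1\wedge\dots\wedge dA_{k-1}\wedge dB_1\wedge\dots\wedge dB_k$, and let $\mu=\Res(dT/\delta)$, a regular form of top degree on $C_k$. On $\tC_k$ consider the rational form of top degree
\[
\Theta=\dlog A_1\wedge\dots\wedge\dlog A_{k-1}\wedge\dlog x_1\wedge\dots\wedge\dlog x_k .
\]

\begin{lemma}\label{volume}
One has $x_1x_k\Theta=\pm\lambda^{-1}\mu\wedge\dlog x_1$, and this form is regular on $\tC_k$.
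\end{lemma}

\begin{proof}
We compute at the generic point. Let $\delta'=\partial\delta/\partial B_1$ be the minor of $T$ without the first row and column. Differentiating $Tx=0$ modulo the $dA_j$ and $dx_1$, we get
\[
x_2\cdots x_k\,dB_2\wedge\dots\wedge dB_k\equiv\pm\delta'\,dx_2\wedge\dots\wedge dx_k .
\]
Hence $\mu\wedge\dlog x_1=\pm A_1\cdots A_{k-1}\Theta$, and the formula follows from (\ref{adj}). The form $\mu\wedge\dlog x_j$ does not depend on $j$, because $x_j/x_1$ is a function on $C_k$. So it is regular everywhere.
\end{proof}

\section{Graph polynomials}\label{graphs}

Let $\Gamma$ be a connected graph with oriented edges, and fix a basis of $H_1(\Gamma,\ZZ)\cong\ZZ^n$. The coefficient of an edge $e$ in a cycle is a linear form $q_e$, which we write as a column vector. With one variable $\alpha_e$ for each edge, put
\[
M=\sum_e\alpha_e\,q_eq_e^t,\qquad \Psi=\det M,\qquad \Psi^{e,e'}=q_e^t\,(\adj M)\,q_{e'} .
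\]
The \emph{graph hypersurface} $X$ is the projective hypersurface $\Psi=0$. The $\Psi^{e,e'}$ are Dodgson polynomials, and the next lemma is well known (compare \cite[Section 2.1]{BS}).

\begin{lemma}\label{monomials}
Every monomial of $\alpha_e\Psi^{e,e'}$ occurs in $\Psi$.
\end{lemma}

\begin{proof}
For a set of edges $S$, let $q_S$ be the matrix with columns $q_f$, $f\in S$, and let $\alpha^S=\prod_{f\in S}\alpha_f$. The Cauchy--Binet formula gives
\[
\Psi=\sum_{|S|=n}\det(q_S)^2\alpha^S,\qquad
\Psi^{e,e'}=\sum_{|S|=n-1}\det(q_S,q_e)\det(q_S,q_{e'})\,\alpha^S .
\]
If $\alpha^S$ occurs in the second sum, then $\alpha_e\alpha^S$ occurs in the first.
\end{proof}

\begin{definition}[\cite{Do}]
Let $l_1,\dots,l_t$ be positive integers with $l_1,l_t\ge2$. Start with a path $u_1,\dots,u_{t+2}$. For each $i$, join $u_i$ to $u_{i+2}$ by a new path of $l_i$ edges, the $i$-th \emph{rim}, and join its interior vertices to $u_{i+1}$. This produces the $i$-th \emph{fan}, made of $l_i$ triangles. The \emph{generalized zigzag graph} $GZZ(l_1,\dots,l_t)$ is the union of the fans and one more edge $e_0=(u_1,u_{t+2})$.
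\end{definition}

This graph has $n=1+\sum l_i$ loops and $2n$ edges, and it is primitively log divergent \cite[Theorem 2.2.5]{Do}. One has $WS_n=GZZ(n-1)$ and, for $n\ge5$, $ZZ_n=GZZ(2,1,\dots,1,2)$ with $n-5$ ones.

Put $r=n-1$. The fans form a plane strip of triangles $\Delta_1,\dots,\Delta_r$. Let $e_j$ be the common edge of $\Delta_j$ and $\Delta_{j+1}$, and put $A_j=\alpha_{e_j}$. The boundary of the strip consists of two paths from $u_1$ to $u_{t+2}$. We give colour $1$ to the path that contains the odd rims and colour $0$ to the other one. Let $c_j\in\{0,1\}$ be the parity of the number of the fan containing $\Delta_j$. For $1<j<r$, the triangle $\Delta_j$ has one boundary edge, of colour $c_j$. The triangles $\Delta_1$ and $\Delta_r$ have one boundary edge of each colour.

As a basis of $H_1$ take the triangles and the face bounded by $e_0$ and the path of colour $1$. Call the coordinates $x_1,\dots,x_r,x_0$. With suitable orientations, $q_{e_j}=x_{j+1}-x_j$ for $1\le j<r$, $q_{e_0}=x_0$, and $q_e=x_j-cx_0$ for a boundary edge $e$ of $\Delta_j$ of colour $c$. Therefore
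\begin{equation}\label{matrix}
M=\begin{pmatrix}T&-w\\-w^t&z\end{pmatrix},\qquad \Psi=z\delta-w^t(\adj T)\,w .
\end{equation}
Here $T$ is the matrix of Section 1.1 of size $r$, and
\begin{equation}\label{border}
w_j=c_j(B_j-A_{j-1}-A_j)\qquad\text{for } 1<j<r .
\end{equation}
The $A_j$, the $B_j$, $w_1$, $w_r$ and $z$ are linear coordinates on the space $\AAA^{2n}$ of edge variables.

\section{Cohomology}

Let $S$ be a smooth variety with an action of $\GG_m$, and let $L$ be a regular function on $S$ that is homogeneous of degree one. For an invariant subvariety $D\subset S$ we abbreviate the relative cohomology as
\[
H^j(D,L):=H^j\bigl(D,\ D\cap L^{-1}(1)\bigr).
\]
We write $H^j_Z(S,L)$ for the relative cohomology with supports in a closed subset $Z$. The trivial action with $L=0$ is allowed and gives ordinary cohomology.

If $\xi$ is the vector field of the action, then $\xi L=L$. Hence $L^{-1}(1)$ is empty or a smooth divisor, and it is transversal to every smooth invariant subvariety. So the usual tools apply to these groups, compatibly with mixed Hodge structures.

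\begin{description}
\item[(C1)] If $D$ is closed, smooth, invariant and of codimension $c$, there is a Thom isomorphism $H^j_D(S,L)\cong H^{j-2c}(D,L)(-c)$, and hence a Gysin sequence.
\item[(C2)] Let a closed set $Z$ be filtered by closed invariant subsets whose successive differences are disjoint unions of smooth strata $D$. Then there is a spectral sequence converging to $H^*_Z(S,L)$ whose terms of total degree $j$ are the $H^{j-2c}(D,L)(-c)$, $c=\operatorname{codim}D$. For the stratification of $S$ by a simple normal crossings divisor, the first differential is given by residues.
\item[(C3)] If $S$ is affine, then $H^j(S,L)=0$ for $j>\dim S$, by Artin vanishing. If $L$ does not depend on a factor $S'$, then $H^*(S\times S',L)=H^*(S,L)\otimes H^*(S')$.
\item[(C4)] If $S\cong S'\times\AAA^1$ and $L$ is the last coordinate, then $H^*(S,L)=0$.
\end{description}

\begin{lemma}\label{torus}
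Let $L=a_1\zeta_1+\dots+a_m\zeta_m$ on the torus $S$ with coordinates $\zeta_1,\dots,\zeta_h$, where $0\le m\le h$ and all $a_i\ne0$. Then $H^*(S,L)$ injects into $H^*(S)$, with image the ideal generated by $\dlog\zeta_1\wedge\dots\wedge\dlog\zeta_m$. In particular, $H^j(S,L)$ is pure of type $(j,j)$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear, and by (C3) we may assume $h=m\geq1$. Then $L^{-1}(1)$ is the complement of $m$ hyperplanes in general position in $\AAA^{m-1}$. Its cohomology is the exterior algebra on the $\dlog\zeta_i$ modulo the element of degree $m$ \cite{OT}. The exact sequence of the pair gives the claim.
\end{proof}

\begin{theorem}[Vanishing Theorem]\label{vanishing}
\textup{1)} If $k\ge2$, then $H^j(N_k)=0$ for $j\ge2k-1=\dim N_k$.

\textup{2)} If $k\ge3$, then $H^j(C_k)=0$ for $j\ge2k-1$, and $H^j(\tC_k)=0$ for $j\ge2k$.
\end{theorem}

\begin{proof}
The variety $N_2$ is a $\GG_m$-bundle over the complement of a smooth conic in $\PP^2$. This complement is rationally acyclic, so 1) holds for $k=2$.

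Let $k\ge3$, and let $S_k$ stand for either $N_k$ or $C_k$. Take the Schur complement of the upper left block of size $1$, respectively $2$. This gives
\begin{align*}
S_k\cap\{B_1\ne0\}&\cong\GG_m\times\AAA^1\times S_{k-1},\\
S_k\cap\{B_1=0,\ A_1\ne0\}&\cong\GG_m\times\AAA^2\times S_{k-2}.
\end{align*}
The remaining locus $B_1=A_1=0$ is empty for $N_k$ and isomorphic to $N_{k-1}$ for $C_k$. The first stratum is open, and the others have codimension one.

For $1\le m<k$ we have $H^j(S_m)=0$ when $j>2m-1$. For $N_m$ this is Artin vanishing. For $C_m$ it holds by induction, since $C_1$ is a point and $C_2$ is a $\GG_m$-bundle over a conic. So the first stratum has no cohomology above degree $2k-2$, and the second has none above degree $2k-4$. By (C2) this proves 1). By 1), the third stratum has no cohomology above degree $2k-4$ either, which proves 2) for $C_k$. The statement for the $\GG_m$-bundle $\tC_k$ follows.
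\end{proof}

The group $H^*_{DR}(S,L)$ is the hypercohomology of the complex of forms whose pull-back to $L^{-1}(1)$ is zero. This complex contains all forms of top degree and all multiples of $L-1$. The Gysin map of a smooth invariant divisor $D$ is the connecting map of the residue sequence, so it has the following description.

\begin{description}
\item[(C5)] Let $\vartheta$ be $L-1$ times a form with a logarithmic pole along $D$, and let $d\vartheta$ be regular. Then the Gysin map sends $[\Res\vartheta]$ to $\pm[d\vartheta]$.
\end{description}

\begin{lemma}\label{euler}
Let $\omega$ be a regular form of top degree on $S$, homogeneous of degree $k\ge0$. Then in $H^*_{DR}(S,L)$
\[
[(L-1)\omega]=-\frac{[\omega]}{k+1},\qquad [(L-1)^2\omega]=\frac{2\,[\omega]}{(k+1)(k+2)} .
\]
The connecting map of the pair sends the class of $\iota_\xi\omega$ on $L^{-1}(1)$ to $\pm k[\omega]$.
\end{lemma}

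\begin{proof}
We have $d\iota_\xi\omega=k\omega$, which gives the last claim. Also $dL\wedge\iota_\xi\omega=L\omega$, so $d((L-1)\iota_\xi\omega)=(k+1)L\omega-k\omega$. Hence $[L\omega]=\frac{k}{k+1}[\omega]$. Applying this to $L\omega$ gives $[L^2\omega]=\frac{k}{k+2}[\omega]$, and both formulas follow.
\end{proof}

\chapter{GZZ}

In this chapter $X$ is the hypersurface of $GZZ(l_1,\dots,l_t)$, $U=\PP^{2n-1}\setminus X$, and $\widehat U\subset\AAA^{2n}$ is the locus $\Psi\ne0$. For $n=3$ the graph is $WS_3$, and Theorems \ref{main} and \ref{deRham} below are contained in \cite{BEK}. So in the arguments we assume $n\ge4$, that is, $r\ge3$.

\section{Kernel vectors}

Let $Y=\tC_r\times\AAA^2$, where $\AAA^2$ has coordinates $w_1,w_r$. The group $\GG_m$ acts on $Y$ by scaling $x$, and the function $L=w^tx$ is homogeneous of degree one. Put
\[
s_j=A_jx_j,\qquad s'_j=A_jx_{j+1},\qquad p_j=s'_j-s_j .
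\]
By (\ref{ker}) and (\ref{border}),
\begin{equation}\label{LY}
L=w_1x_1+w_rx_r+\sum_{j=2}^{r-1}c_j(p_j-p_{j-1}).
\end{equation}

Define $K\subset\tC_r$ by $x_1=x_r=0$ and $x_2x_{r-1}\ne0$. By Lemma \ref{blocks}, $K\cong\GG_m^2\times R_{r-2}$, with $B_1,B_r$ as the first two coordinates. So $K$ is smooth and affine of dimension
\[
d:=2r-3=2n-5 .
\]
On $K$ we have $p_1=p_{r-1}=0$, and $L$ becomes the function
\begin{equation}\label{LK}
L=\sum_{j=2}^{r-2}\varepsilon_j(s'_j-s_j),\qquad \varepsilon_j:=c_j-c_{j+1}.
\end{equation}

\begin{theorem}\label{reduction}
There is an isomorphism of mixed Hodge structures
\[
H^{2n-1}(U)\cong H^d(K,L)(-2).
\]
\end{theorem}

\begin{proof}
\emph{\underline{Step 1.}} Since $\widehat U$ is a $\GG_m$-bundle over the affine variety $U$, we have $H^{2n}(\widehat U)\cong H^{2n-1}(U)(-1)$.

By (\ref{matrix}), on the open part $\delta\ne0$ of $\widehat U$ we can use $\Psi$ as a coordinate in place of $z$. This part is $N_r\times\AAA^2\times\GG_m$, and it has no cohomology above degree $2r=2n-2$.

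At a point of $\widehat U$ with $\delta=0$ we have $\adj T\ne0$. So $T\in C_r$, and $\Psi=-\lambda L^2$ by (\ref{adj}). Thus there is a unique kernel vector $x$ with $L=1$. The divisor $\delta=0$ in $\widehat U$ is therefore $V\times\AAA^1$, where $V=L^{-1}(1)\subset Y$ and $\AAA^1$ has coordinate $z$. The Gysin map is an isomorphism
\begin{equation}\label{step1}
H^{2n-2}(V)(-1)\cong H^{2n}(\widehat U).
\end{equation}

\emph{\underline{Step 2.}} By Theorem \ref{vanishing}, $H^j(Y)=0$ for $j\ge2n-2$. So the connecting map of the pair $(Y,V)$ is an isomorphism
\begin{equation}\label{step2}
H^{2n-2}(V)\cong H^{2n-1}(Y,L).
\end{equation}

\emph{\underline{Step 3.}} Let $Z\subset Y$ be defined by $x_1=x_r=0$. By (\ref{LY}), $L$ can replace the coordinate $w_1$ where $x_1\ne0$, and the coordinate $w_r$ where $x_r\ne0$. Apply (C4) to these two open sets and to their intersection. The Mayer--Vietoris sequence gives $H^*(Y\setminus Z,L)=0$, whence
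\begin{equation}\label{step3}
H^{2n-1}(Y,L)\cong H^{2n-1}_Z(Y,L).
\end{equation}

\emph{\underline{Step 4.}} By Lemma \ref{blocks}, $Z$ is the union of the strata
\[
Z_{ab}=N_{a-1}\times R_{b-a+1}\times N_{r-b}\times\AAA^2,\qquad 2\le a\le b\le r-1 .
\]
The strata with $b-a\le m$ form a closed set for each $m$. The first three factors of $Z_{ab}$ are affine and have total dimension $d$, so $Z_{ab}$ has codimension $2$ in $Y$. On $Z_{ab}$ we have $p_j=0$ unless $a\le j<b$, so $L$ depends only on the factor $R_{b-a+1}$.

The stratum $Z_{2,r-1}=K\times\AAA^2$ is open in $Z$. Let $Z'$ be its complement in $Z$. Every stratum of $Z'$ has a factor $N_k$ with $k\ge2$. For such a stratum, Theorem \ref{vanishing} and (C3) give $H^j(Z_{ab},L)=0$ for $j\ge d$. By (C2), $H^j_{Z'}(Y,L)=0$ for $j\ge d+4=2n-1$. Restricting to $Y\setminus Z'$ and using (C1), we obtain
\begin{equation}\label{step4}
H^{2n-1}_Z(Y,L)\cong H^{2n-1}_{K\times\AAA^2}(Y\setminus Z',L)\cong H^d(K,L)(-2).
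\end{equation}
The theorem follows from (\ref{step1})--(\ref{step4}).
\end{proof}

\section{$ZZ_6$}

Before the general case, we show where the first new class comes from. For $ZZ_6=GZZ(2,1,2)$ we have $r=5$, $d=7$ and $L=s_2'-s_2-s_3'+s_3$.

The open part $x_3\ne0$ of $K$ is a torus with coordinates $B_1$, $B_5$, $x_2$, $s_2$, $s_2'$, $s_3$, $s_3'$. By Lemma \ref{torus}, its relative cohomology consists of the multiples of
\[
\dlog s_2\wedge\dlog s_2'\wedge\dlog s_3\wedge\dlog s_3' .
\]
The divisor $x_3=0$ is $\AAA^1\times\GG_m^5$, with $B_3$ as the affine coordinate. On it $s_2'=s_3=0$, and (\ref{ker}) gives $s_3'=-s_2$. Hence $L=0$ there, and the forms above have zero residue. The Gysin sequence becomes
\[
0\longrightarrow\QQ(-6)\longrightarrow H^7(K,L)\longrightarrow\QQ(-7)\longrightarrow0 .
\]
By Theorem \ref{reduction} and duality, $H^{10}_{prim}(X)$ has dimension two, with graded pieces $\QQ(-2)$ and $\QQ(-3)$.

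\section{Generalized zigzag graphs}

\begin{definition}
A set $I$ is \emph{sparse} if $I\subset\{3,\dots,r-2\}$ and $I$ contains no two consecutive integers. It is \emph{admissible} if moreover $\varepsilon_{i-1}\varepsilon_i\ne0$ for all $i\in I$. An index $j\in\{2,\dots,r-2\}$ is \emph{free} for $I$ if $j\notin I$ and $j+1\notin I$.
\end{definition}

The condition $\varepsilon_{i-1}\varepsilon_i\ne0$ says that $\Delta_i$ is the only triangle of its fan, and then $\varepsilon_{i-1}=-\varepsilon_i$. Every such triangle has $3\le i\le r-2$, because $l_1,l_t\ge2$. Two of them are consecutive exactly when their fans are. So the admissible sets correspond to the subsets of $\{i:l_i=1\}$ without two consecutive elements.

Let $D_i\subset K$ be the locus $x_i=0$. For a sparse set $I$ put
\begin{align*}
D_I&=\bigcap_{i\in I}D_i,\qquad\qquad S_I=D_I\cap K(I),\\
K(I)&=K\cap\{x_j\ne0\text{ for all }j\in\{2,\dots,r-1\}\setminus I\}.
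\end{align*}
By Lemma \ref{blocks}, the $S_I$ partition $K$, and the open sets $K(I)$ cover it. We use the functions
\[
y_i=s'_{i-1},\qquad\rho_i=A_i/A_{i-1},\qquad b_i=B_i/A_{i-1},
\]
so that $s_i=\rho_iy_i$.

\begin{lemma}\label{chart}
The variety $K(I)$ is the product of the torus with coordinates $B_1,B_r,x_2$ and $s_j,s_j'$ \textup($j$ free for $I$\textup) and of the varieties
\[
Q_i=\{(s_{i-1},s_i',\rho_i;\,y_i,b_i)\in\GG_m^3\times\AAA^2:\ b_iy_i=s_{i-1}+s_i'\},\qquad i\in I .
\]
\end{lemma}

\begin{proof}
The equation of $Q_i$ is (\ref{ker}) for $j=i$. We construct the inverse map from left to right, starting with $x_2$. Suppose $x_j\ne0$ is known, where $j\notin I$. If $j$ is free, put $A_j=s_j/x_j$ and $x_{j+1}=s_j'/A_j$. If $j+1=i\in I$, put
\begin{gather*}
A_{i-1}=s_{i-1}/x_{i-1},\qquad A_i=\rho_iA_{i-1},\qquad B_i=b_iA_{i-1},\\
x_i=y_i/A_{i-1},\qquad x_{i+1}=s_i'/A_i .
\end{gather*}
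The remaining $B_j$ are determined by (\ref{ker}).
\end{proof}

The functions $s_{i-1},\rho_i,y_i,b_i$ identify $Q_i$ with an open subset of $\AAA^4$, and $D_i$ is given by $y_i=0$. So the $D_i$ form a simple normal crossings divisor. On $D_i$ we have $s_i'=-s_{i-1}$, and $b_i$ is unconstrained.

The stratum $S_I$ is thus the product of $\AAA^{|I|}$ and a torus of dimension $d-2|I|$. The \emph{torus coordinates} of $S_I$ are
\[
B_1,\ B_r,\ x_2;\qquad s_j,\ s_j'\quad(j\text{ free});\qquad s_{i-1},\ \rho_i\quad(i\in I).
\]
By (\ref{LK}), $L$ is linear in them:
\begin{equation}\label{LS}
L|_{S_I}=\sum_{j\text{ free}}\varepsilon_j(s_j'-s_j)-\sum_{i\in I}(\varepsilon_{i-1}+\varepsilon_i)s_{i-1}.
\end{equation}
Let $\omega_I$ be the wedge product of the $\dlog\zeta$ over all torus coordinates $\zeta$ of $S_I$. Let $\omega_I^\zeta$ be the same product with the factor $\dlog\zeta$ left out.

\begin{lemma}\label{residue}
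Let $I=J\cup\{i\}$ be sparse, $i\notin J$. Along the divisor $D_I\subset D_J$, the form $\omega_J^\zeta$ has a logarithmic pole with residue $\pm\omega_I$ if $\zeta\in\{s_{i-1},s_i'\}$. All other $\omega_J^\zeta$, and $\omega_J$, are regular at the generic point of $D_I$.
\end{lemma}

\begin{proof}
The indices $i-1$ and $i$ are free for $J$. Among the torus coordinates of $S_J$, only $s'_{i-1}=y_i$ and $s_i=\rho_iy_i$ are not units at the generic point of $D_I$. So all these forms have at most a logarithmic pole there. The product $\dlog s_{i-1}\wedge\dlog s_i'$ restricts to zero on $D_I$. A form containing this product therefore has zero residue, and is regular. For the two remaining forms, use $\dlog s'_{i-1}\wedge\dlog s_i=\dlog y_i\wedge\dlog\rho_i$.
\end{proof}

\begin{proposition}\label{kernelcoh}
There is an isomorphism of mixed Hodge structures
\[
H^d(K,L)\cong\bigoplus_{I\text{ admissible}}\QQ(|I|-d).
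\]
\end{proposition}

\begin{proof}
\emph{\underline{Step 1.}} We compute the graded pieces from the spectral sequence (C2) of the strata $S_I$. By (\ref{LS}) and Lemma \ref{torus}, its first page is a subcomplex of the first page for $H^*(K)$. The term of $S_I$ in total degree $m$ is $H^{m-2|I|}(S_I,L)(-|I|)$, which is pure of weight $2(m-|I|)$. A differential raises $m$ by one and preserves weights, so it must raise $|I|$ by exactly one. Hence only the first differential can be nonzero.

There are no terms with $m>d$. For $m=d$, the term of $S_I$ is $\QQ(|I|-d)$, spanned by $\omega_I$. For $m=d-1$, the term of $S_J$ is spanned by those $\omega_J^\zeta$ for which $\zeta$ does not occur in $L|_{S_J}$.

A coordinate $\zeta$ belongs to $\{s_{i-1},s_i'\}$ for at most one $i$. By Lemma \ref{residue}, the differential therefore sends each $\omega_J^\zeta$ either to zero or to a single $\pm\omega_I$. A given $\omega_I$ arises in this way if and only if, for some $i\in I$, one of $s_{i-1},s_i'$ does not occur in $L|_{S_{I\setminus\{i\}}}$. By (\ref{LS}) this means $\varepsilon_{i-1}\varepsilon_i=0$. So the $\omega_I$ with $I$ admissible form a basis of $\gr^WH^d(K,L)$, and the other $\omega_I$ are zero there.

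\emph{\underline{Step 2.}} Let $I$ be admissible. The strata of $K(I)$ are the $S_J$ with $J\subset I$, and all these $J$ are admissible. The argument of Step 1 shows that the $\omega_J$, $J\subset I$, form a basis of $\gr^WH^d(K(I),L)$.

For $i\in I$, let $\sigma_i$ be the involution of $K(I)$ that exchanges $s_{i-1}$ and $s_i'$ in the factor $Q_i$ of Lemma \ref{chart}. Since $\varepsilon_{i-1}=-\varepsilon_i$, this factor contributes
\[
\varepsilon_i(s_{i-1}+s_i'-y_i-\rho_iy_i)
\]
to $L$. So the $\sigma_i$ preserve $L$, and the group $(\ZZ/2)^I$ acts on the mixed Hodge structure $H^d(K(I),L)$.

Each $\sigma_i$ preserves the strata. If $i\notin J$, it exchanges two torus coordinates of $S_J$, so $\sigma_i^*\omega_J=-\omega_J$. If $i\in J$, it only changes the sign of $s_{i-1}$, so $\sigma_i^*\omega_J=\omega_J$. Thus different $J$ give different characters. The eigenspaces of $H^d(K(I),L)$ are one-dimensional, and so this group is a direct sum of Tate structures.

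\emph{\underline{Step 3.}} On $\gr^W$, restriction from $K$ to $K(I)$ sends $\omega_J$ to $\omega_J$ if $J\subset I$, and to zero otherwise. Hence the map
\[
H^d(K,L)\longrightarrow\bigoplus_{I\text{ admissible}}H^d(K(I),L)
\]
is injective. A subobject of a semisimple object is semisimple, so $H^d(K,L)$ is the direct sum of its graded pieces.
\end{proof}

\begin{theorem}\label{main}
Let $X\subset\PP^{2n-1}$ be the hypersurface of $GZZ(l_1,\dots,l_t)$. Then, as mixed Hodge structures,
\begin{align*}
H^{2n-2}_{prim}(X)&\cong\bigoplus_I\QQ(-2-|I|),\\
H^{2n-1}(\PP^{2n-1}\setminus X)&\cong\bigoplus_I\QQ(3-2n+|I|),
\end{align*}
where $I$ runs over the subsets of $\{i:l_i=1\}$ without two consecutive elements.
\end{theorem}

\begin{proof}
The second isomorphism follows from Theorem \ref{reduction} and Proposition \ref{kernelcoh}. The first follows from it, since
\[
H^{2n-2}_{prim}(X)\cong H^{2n-1}_c(U)\cong H^{2n-1}(U)^\vee(1-2n).\qedhere
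\]
\end{proof}

\begin{corollary}
\textup{1)} One has $H^{2n-2}_{prim}(X)\cong\QQ(-2)$ if and only if all $l_i\ge2$.

\textup{2)} For $ZZ_n$, $n\ge5$, one has
\[
H^{2n-2}_{prim}(X)\cong\bigoplus_{0\le 2k\le n-4}\QQ(-2-k)^{\oplus\binom{n-4-k}{k}} .
\]
Its dimension is the Fibonacci number $f_{n-3}$, where $f_1=f_2=1$.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, an interval of $n-5$ integers has $\binom{n-4-k}{k}$ subsets of size $k$ without two consecutive elements, and $f_{n-3}$ such subsets in all.
\end{proof}

\section{De Rham classes for GZZ}

Let $\Omega_{2n-1}=\sum_e\pm\alpha_e\bigwedge_{e'\ne e}d\alpha_{e'}$ be the standard projective volume element, and let $\eta=\Omega_{2n-1}/\Psi^2$ be the Feynman form. For an admissible set $I$ define
\begin{equation}\label{eta}
\eta_I=\Bigl(\prod_{j\in I}\tau_j\Bigr)\,\eta,\qquad\text{where}\quad \tau_j=\frac{\alpha_{e_j}\Psi^{e_j,e_0}}{\Psi}.
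\end{equation}
The $\tau_j$ have degree zero, so $\eta_I$ is a regular form on $U$. If $\Delta_j$ is the only triangle of the $i$-th fan, then $e_j$ is the edge $(u_{i+1},u_{i+2})$.

In a direct sum of Tate structures, we say that a de Rham class is \emph{of type $p$} if it lies in the sum of the summands $\QQ(-p)$, that is, in $F^p\cap W_{2p}$. We first find a basis on $K$. Put $g_I=\prod_{j\in I}p_j$.

\begin{lemma}\label{basisK}
The classes $[g_I\omega_\emptyset]$, $I$ admissible, form a basis of $H^d_{DR}(K,L)$. The class $[g_I\omega_\emptyset]$ is of type $d-|I|$.
\end{lemma}

\begin{proof}
Let $J$ be sparse. Then $D_J=\AAA^{|J|}\times D_J'$, where the affine space has coordinates $b_i$, $i\in J$, and $D'_J$ is smooth of dimension $h=d-2|J|$. By Lemma \ref{residue}, $\omega_J$ is a regular form of top degree on $D_J'$. As a product of logarithmic differentials, it has at most logarithmic poles on a normal crossings compactification. So its class lies in $F^hH^h_{DR}(D_J,L)$, and this group has weights at most $2h$.

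Hence the Gysin image $\gamma_J\in H^d_{DR}(K,L)$ of $[\omega_J]$ is of type $d-|J|$. Its image in $\gr^W$ is the element $\pm\omega_J$ of the spectral sequence. By Step 1 of the proof of Proposition \ref{kernelcoh}, the $\gamma_J$ with $J$ admissible form a basis, and the other $\gamma_J$ vanish. We also put $\gamma_J=0$ if $J$ is not sparse.

Now let $I$ be admissible and $k=|I|$. Up to sign, each term of $g_I$ is a monomial $\prod_{j\in I}\zeta_j$ with $\zeta_j\in\{s_j',s_j\}$. Put $i(s_j')=j$ and $i(s_j)=j+1$. The set $I'=\{i(\zeta_j):j\in I\}$ has $k$ elements, because $I$ is sparse. We claim that
\begin{equation}\label{monomial}
\Bigl[\prod_{j\in I}\zeta_j\cdot\omega_\emptyset\Bigr]=\pm\frac1{k!}\,\gamma_{I'} .
\end{equation}

We remove the factors one at a time. Suppose we have reached the class of $\zeta f\omega_J$ on $D_J$. Here $J$ is sparse and consists of the numbers $i(\zeta_j)$ of the removed factors, $\zeta$ is the next factor, and $f$ is the product of the $m$ others. The indices $j$ of the remaining factors are free for $J$ and satisfy $\varepsilon_j=\pm1$. So $\zeta$ has coefficient $\pm1$ in $L|_{S_J}$, and $f$ is a monomial in torus coordinates other than $\zeta$. Therefore
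\[
\vartheta=(L-1)f\,\omega_J^\zeta\qquad\text{satisfies}\qquad d\vartheta=\pm\zeta f\omega_J .
\]
Let $J'=J\cup\{i(\zeta)\}$. If $J'$ is not sparse, then $\vartheta$ is regular on $D_J$ by Lemma \ref{residue}, and the class is zero. Otherwise the only pole of $\vartheta$ is a logarithmic one along $D_{J'}$, with residue $\pm(L-1)f\omega_{J'}$. Apply (C5), and then Lemma \ref{euler} on $D'_{J'}$. They show that $[\zeta f\omega_J]$ is the Gysin image of $\pm[f\omega_{J'}]/(m+1)$. This proves (\ref{monomial}).

The monomial $\prod s_j'$ gives $I'=I$. Every other monomial gives a set $I'$ of the same size whose elements have a larger sum. So the classes $[g_I\omega_\emptyset]$ are obtained from the $\gamma_I$ by a triangular transformation with nonzero diagonal that preserves $|I|$.
\end{proof}

\begin{theorem}\label{deRham}
The classes $[\eta_I]$, $I$ admissible, form a basis of $H^{2n-1}_{DR}(U)$, and $[\eta_I]$ is of type $2n-3-|I|$. In particular, the Feynman form $\eta$ spans the de Rham realization of the direct summand $\QQ(3-2n)$.
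\end{theorem}

\begin{proof}
Put $k=|I|$ and $g=g_I$. By Lemma \ref{basisK}, it suffices to show that the isomorphism of Theorem \ref{reduction} sends $[\eta_I]$ to a nonzero multiple of $[g\omega_\emptyset]$. We follow the four steps of its proof.

\emph{\underline{Step 1.}} On $\widehat U$, the form corresponding to $\eta_I$ is, up to sign,
\[
\widehat\eta_I=\prod_{j\in I}\tau_j\cdot\frac{dz\wedge dT\wedge dw_1\wedge dw_r}{\Psi^2}.
\]
The last column of $\adj M$ is $((\adj T)w,\delta)$. So $\Psi^{e_j,e_0}$ is the difference of the coordinates $j+1$ and $j$ of $(\adj T)w$, and it does not depend on $z$. Since $\partial\Psi/\partial z=\delta$, the form
\[
\vartheta=\prod_{j\in I}\tau_j\cdot\frac{dT\wedge dw_1\wedge dw_r}{\delta\,\Psi}
\qquad\text{satisfies}\qquad d\vartheta=-(k+1)\,\widehat\eta_I .
\]
It has a logarithmic pole along $\delta=0$. On $V$ we have $(\adj T)w=\lambda x$ and $\Psi=-\lambda$, so $\tau_j=-p_j$. By (C5), the class $[\widehat\eta_I]$ corresponds under (\ref{step1}) to a nonzero multiple of the class of
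\begin{equation}\label{onV}
g\,\lambda^{-1}\mu\wedge dw_1\wedge dw_r .
\end{equation}

\emph{\underline{Step 2.}} By Lemma \ref{volume},
\[
\varphi=g\,x_1x_r\,dw_1\wedge dw_r\wedge\Theta
\]
is a regular form of top degree on $Y$, and $\iota_\xi\varphi$ is (\ref{onV}) up to sign. The form $\varphi$ is homogeneous of degree $k+2$. By Lemma \ref{euler}, the map (\ref{step2}) sends the class of (\ref{onV}) to $\pm(k+2)[\varphi]$.

\emph{\underline{Step 3.}} Define
\begin{gather*}
\theta_1=(L-1)\,g\,x_r\,dw_r\wedge\Theta,\qquad
\theta_r=-(L-1)\,g\,x_1\,dw_1\wedge\Theta,\\
\theta_{1r}=\tfrac12(L-1)^2g\,\Theta .
\end{gather*}
These forms are regular where $x_1\ne0$, $x_r\ne0$ and $x_1x_r\ne0$ respectively, and they vanish on $V$. Since $\Theta$ has top degree on $\tC_r$, formula (\ref{LY}) gives
\[
d\theta_1=d\theta_r=\varphi,\qquad \theta_1-\theta_r=d\theta_{1r}.
\]
Hence $(\varphi;\theta_1,\theta_r;\theta_{1r})$ is, up to signs, a cocycle in the \v Cech--de Rham complex of $Y$ relative to the open sets $x_1\ne0$ and $x_r\ne0$. It represents the class in $H^{2n-1}_{Z,DR}(Y,L)$ that corresponds to $[\varphi]$ under (\ref{step3}).

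\emph{\underline{Step 4.}} Consider the neighbourhood $x_2x_{r-1}B_1B_r\ne0$ of $K$ in $\tC_r$. On it $A_1=B_1x_1/x_2$ and $A_{r-1}=B_rx_r/x_{r-1}$. Taking the Schur complement of the entries $B_1$ and $B_r$ identifies this neighbourhood with the product of $K$ and the plane with coordinates $x_1,x_r$. In these coordinates
\[
\Theta=\pm\dlog x_1\wedge\dlog x_r\wedge\omega_\emptyset .
\]
So our cocycle has logarithmic poles along $x_1x_r=0$, and the map (\ref{step4}) sends it to the double residue of $\theta_{1r}$. By Lemma \ref{euler}, this is
\[
\pm\tfrac12\bigl[(L-1)^2g\,\omega_\emptyset\bigr]=\pm\frac{[g\,\omega_\emptyset]}{(k+1)(k+2)} .\qedhere
\]
\end{proof}

Finally we turn to the graph motive. For a primitively log divergent graph, \cite[Proposition 7.3]{BEK} gives a morphism $\pi:P\to\PP^{2n-1}$ obtained by successively blowing up strict transforms of coordinate linear spaces contained in $X$. The form $\pi^*\eta$ has no poles along the exceptional divisors, and the total transform $\mathcal B$ of the coordinate hyperplanes has normal crossings. Let $X'$ be the strict transform of $X$. The graph motive is
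\[
H=H^{2n-1}(P\setminus X',\ \mathcal B\setminus X').
\]
In \cite[Section 1.2]{Do} it is hoped that restriction from $P\setminus X'$ to $U$ is nonzero in degree $2n-1$. For generalized zigzag graphs it is onto, already from $H$.

\begin{corollary}\label{motive}
For every generalized zigzag graph, the natural map $H\to H^{2n-1}(U)$ is surjective.
\end{corollary}

\begin{proof}
The blow-ups are equivariant for the coordinate torus. So the order of a polynomial along an exceptional divisor is the least order of its monomials. By Lemma \ref{monomials}, the functions $\pi^*\tau_j$ have no poles along these divisors. Hence the $\pi^*\eta_I$ are regular forms of top degree on $P\setminus X'$, and they define classes in $H_{DR}$. By Theorem \ref{deRham}, their restrictions span $H^{2n-1}_{DR}(U)$.
\end{proof}

\end{document}
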